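# Optimal Adversarial Robustness in Machine Learning Phases of Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how robust a phase classifier can be, regardless of its architecture and training. For the Ising model on an $L\times L$ torus, with an adversary who flips a fraction $\epsilon\ge L^{-1/8}$ of the spins, we prove that the smallest achievable error is of order $\epsilon^8$. A threshold on the magnetization attains this order, and a single attack forces it on every classifier. The most accurate classifier on clean data errs under attack with probability at least of order $\epsilon/\ln(1/\epsilon)$, although it has every symmetry of the model. We also find the optimal order of the error for the Ising model in five or more dimensions and for a three-dimensional chiral topological insulator. Finally, we prove that adversarial training reaches the $\epsilon^8$ law. The main tool is a sharp bound on the transport distance between near-critical Gibbs states.

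---

Neural networks can identify phases of matter from raw spin configurations [1] and from measurements on quantum simulators [2,3]. Jiang, Lu, and Deng [4] showed numerically that these networks are fragile: one flipped spin, or a small change of a density matrix, can reverse the prediction. They traced the failure to activation maps that violate the symmetries of the problem, and observed that adversarial training repairs it in part. Similar attacks have since been found for quantum classifiers [5,6] and realized in the laboratory [7,8].

These observations leave open how much of the fragility is unavoidable. Concentration of measure [9,10] has been invoked to argue that it affects all learning models [4,8]. The best possible adversarial error can be expressed as an optimal transport problem [11], which has been solved for simple data such as Gaussians. For many-body systems, critical scaling has been reported for a different, quantum transport distance [12]. To our knowledge, the optimal adversarial error has not been determined for an interacting lattice model across its phase transition.

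In this paper we determine it, up to constant factors, for both examples of Ref. [4]. The results are analytical, and the proofs are given in the Supplementary Material.

We first fix the measure of robustness. A classifier $F$ is any map from inputs $x$ to labels $y$. Given an attack budget $\epsilon$, its adversarial error and the optimal error are

$$
R(F,\epsilon)=\Pr\big[F(x')\ne y\text{ for some }x'\text{ within budget }\epsilon\text{ of }x\big],\qquad R^*(\epsilon)=\inf_F R(F,\epsilon).
$$

The letters $c,C$ denote positive constants that may change from line to line. They never depend on $L$, $\epsilon$, or $F$. We write $a\asymp b$ for $cb\le a\le Cb$.

***The ferromagnetic Ising model.***— Consider $N=L^2$ spins $\sigma_i=\pm1$ on a torus, with Gibbs state $\mu_\beta\propto e^{\beta S}$, where $S=\sum_{\langle ij\rangle}\sigma_i\sigma_j$. Let $M=\sum_i\sigma_i$. The inverse temperature is drawn from a fixed bounded density that is supported in a compact interval $I\subset(0,\infty)$ and bounded below near $\beta_c=\frac12\ln(1+\sqrt2)$. The classifier sees one sample of $\mu_\beta$, whose label is ferromagnetic if $\beta>\beta_c$ and paramagnetic otherwise. The adversary may flip up to $\epsilon N$ spins.

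**Theorem 1.** *For all $L\ge3$ and $0<\epsilon\le1$,*

$$
c\,\epsilon^8\le R^*(\epsilon)\le C\,(\epsilon^8+L^{-1}).
$$

*In particular, $R^*(\epsilon)\asymp\epsilon^8$ for $\epsilon\ge L^{-1/8}$. The upper bound is achieved by the classifier $F_M$ that answers "ferromagnetic" when $|M|>3N(\epsilon^8+L^{-1})^{1/8}$.*

Thus $N^{15/16}$ adversarial flips can be tolerated with error $O(1/L)$, and any $o(N)$ flips with vanishing error. The model-independent fragility suggested in Ref. [4] does not occur for these data. In the other direction, no architecture or defense improves on the order parameter by more than a constant factor.

Continuous attacks are covered too. Suppose the perturbation is real and has norm $(N^{-1}\sum_i|\delta_i|^p)^{1/p}\le\epsilon$, with $1\le p<\infty$. It can flip a fraction $(\epsilon/2)^p$ of the spins, and after rounding to $\pm1$ it flips at most a fraction $\epsilon^p$. The optimal error therefore lies between $c\epsilon^{8p}$ and $C(\epsilon^{8p}+L^{-1})$.

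The lower bound must hold for every function of the spins, so no calculation with a particular observable can give it. Let $W(\mu,\nu)$ be the minimum, over couplings of $\mu$ and $\nu$, of the expected number of sites at which the two samples differ. Call $f$ *Lipschitz* if one spin flip changes it by at most 1.

**Theorem 2.** *For every Lipschitz $f$ and every $\beta\in I$,*

$$
\Big|\frac{d\langle f\rangle_\beta}{d\beta}\Big|\le CN\,\min\big(L,\,|\beta-\beta_c|^{-1}\big)^{7/8}.
$$

*Consequently $W(\mu_{\beta_c-u},\mu_{\beta_c+u})\le CNu^{1/8}$ whenever $\beta_c\pm u\in I$.*

The exponent arises as $7/8=15/8-1$. At length scale $r$, a Lipschitz function fluctuates by at most $r^{15/8}$, while one bond is coupled to that scale with strength $r^{-1}$. Treating the scales separately removes the logarithm that the specific heat would otherwise introduce. Theorem 2 lets an adversary turn a paramagnetic sample within $c\epsilon^8$ of $\beta_c$ into a genuine ferromagnetic sample, without querying the classifier.

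We next ask why a well-trained classifier can fall short of Theorem 1. A classifier of minimal clean error, called a Bayes classifier, reads the energy rather than the magnetization [13]. The linearized activation map of Ref. [4] instead describes a readout $w\cdot\sigma$ with site-dependent weights.

**Theorem 3.** *Let $\epsilon N$ be an integer with $1\le\epsilon N\le N/2$.*

*(a) Every Bayes classifier $F$ has $R(F,\epsilon)\ge c\,\epsilon/\ln(1/\epsilon)$.*

*(b) Let $F$ answer "ferromagnetic" when $|w\cdot\sigma|>\theta$, for any $w\neq0$ and any $\theta$. Let $\kappa\ge1$ be the mean of the $\epsilon N$ largest $|w_i|$ divided by the mean of all $|w_i|$. Then $R(F,\epsilon)\ge c\,(\kappa\epsilon)^8$.*

Part (b) quantifies the explanation given in Ref. [4]: an uneven activation map is penalized by the eighth power of its unevenness. Part (a) shows that this explanation is incomplete. An energy threshold has all lattice and spin-flip symmetries and the best possible accuracy, yet its adversarial error has the wrong exponent. The energy is a physical instance of the predictive but nonrobust features discussed in Ref. [14].

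The exponent 8 is the reciprocal of the magnetization exponent. The same relation holds in the mean-field universality class.

**Theorem 4.** *Consider the same problem on the $d$-dimensional torus, with $N=L^d$ and the corresponding $\beta_c$, and let $L\to\infty$ through even values. For $d\ge5$, both $\liminf R^*(\epsilon)$ and $\limsup R^*(\epsilon)$ are $\asymp\epsilon^2$. For $d=4$, both are $\epsilon^{2+o(1)}$ as $\epsilon\to0$.*

***Topological phases of matter.***— The second example is the chiral topological insulator [2,4]

$$
H_{\boldsymbol k}=\lambda_1\sin k_x+\lambda_2\sin k_y+\lambda_6\sin k_z-\lambda_7(\cos k_x+\cos k_y+\cos k_z+h),
$$

where the $\lambda_a$ are Gell-Mann matrices. We take $h$ uniform on $[-5,5]$. The label is the invariant $\chi^{(m)}$, which equals $0$, $1$, and $-2$ for $|h|>3$, $1<|h|<3$, and $|h|<1$. The input is the field $\boldsymbol k\mapsto\rho_h(\boldsymbol k)$ of density matrices of one fixed band.

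**Theorem 5.** *(a) Take any of the three bands. Let the budget $\epsilon$ bound the normalized $L^p$ norm, over the Brillouin zone, of the operator norm of the perturbation. For small $\epsilon$,*

$$
R^*(\epsilon)\asymp\begin{cases}\epsilon,&1\le p<3,\\ \epsilon/\ln^{1/3}(1/\epsilon),&p=3,\\ \epsilon^{p/3},&3<p<\infty,\end{cases}
$$

*and $R^*(\epsilon)=0$ for $p=\infty$.*

*(b) Take the lower band on any momentum grid containing $\{0,\pi\}^3$. Let each coordinate $b_a=\frac{\sqrt3}{2}\mathrm{tr}(\rho\lambda_a)$ be perturbed by at most $\epsilon$. Then $R^*(\epsilon)=0$ for $\epsilon<\sqrt3/2$. For $\epsilon\ge\sqrt3/2$, no classifier outperforms a constant one.*

Part (b) is a high-symmetry-point criterion of the Fu–Kane type [15], and it does not apply to the middle band. For comparison, the network of Ref. [4] was defeated in the same coordinates with budgets $0.05$ and $0.2$.

***Adversarial training.***— Adversarial training [16] minimizes the fraction of training samples that can be attacked successfully. We return to the planar Ising model and let $\mathcal H$ be a finite family of classifiers, for example a network with weights of finite precision.

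**Corollary 6.** *Suppose $\mathcal H$ contains $F_M$, and let $\hat F\in\mathcal H$ minimize the empirical adversarial error on $n$ independent samples. With probability at least $1-\alpha$,*

$$
R(\hat F,\epsilon)\le C\Big(\epsilon^8+\frac1L+\frac{\ln(2|\mathcal H|/\alpha)}{n}\Big).
$$

*If $\mathcal H$ contains a Bayes classifier and one minimizes the clean empirical error instead, then almost surely the output obeys the lower bound of Theorem 3(a) for all large $n$.*

For a family containing both kinds of classifier, adversarial training therefore changes the exponent of the error. Adding clean data to ordinary training does not.

***Discussion and conclusion.***— Our results have several limits. The constants are not computed, so we make no numerical prediction for a $30\times30$ lattice. The bounds in Theorem 1 do not match when $\epsilon\ll L^{-1/8}$. For the three-dimensional Ising model our argument gives only $\limsup R^*\le C\epsilon^2$. We do not claim that the optimal attack is efficiently computable, or that gradient descent finds the minimizers in Corollary 6.

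In summary, the unavoidable part of adversarial fragility in these models is set by their critical behavior. In the planar Ising model it is of order $\epsilon^8$. The order parameter and adversarial training both achieve this order, whereas optimizing clean accuracy does not.

---

# Supplementary Material for: Optimal Adversarial Robustness in Machine Learning Phases of Matter

## I. Methods for constructing attacks

Our attacks pair a sample on one side of the transition with a sample on the other, following the transport viewpoint of Ref. [11].

**Lemma S1.** *Let $\delta$ be at most a small constant. Suppose that for every $0<u\le\delta$ there is a coupling $(\sigma^-,\sigma^+)$ of $\mu_{\beta_c-u}$ and $\mu_{\beta_c+u}$ under which, with probability at least $1/8$, one of the two samples can be made to fool $F$. Then $R(F,\epsilon)\ge c\delta$. The hypothesis holds for every $F$ if $W(\mu_{\beta_c-u},\mu_{\beta_c+u})\le\epsilon N/2$ for all such $u$.*

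*Proof.* The adversarial errors at $\beta_c-u$ and $\beta_c+u$ sum to at least $1/8$. Integrating over $u$ against the prior gives the bound.

For the last claim, take an optimal coupling. By Markov's inequality, the samples differ in at most $\epsilon N$ sites with probability at least $1/2$. On that event the adversary replaces $\sigma^-$ by $\sigma^+$. The same configuration then appears with both labels, so $F$ fails on one of them. ∎

By Kantorovich duality, $W(\mu,\nu)$ is the maximum of $\mu(f)-\nu(f)$ over Lipschitz $f$. We control such functions with an inequality of Newman [17]. Write $M_A=\sum_{i\in A}\sigma_i$.

**Lemma S2.** *In a ferromagnetic Ising model on a set $A$, with arbitrary fields, every Lipschitz $f$ satisfies $\mathrm{Var}f\le\frac14\mathrm{Var}M_A$.*

*Proof.* Both $M_A/2+f$ and $M_A/2-f$ are increasing. By the FKG inequality their covariance, which is $\frac14\mathrm{Var}M_A-\mathrm{Var}f$, is nonnegative. ∎

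## II. Proofs for the two examples

### A. The ferromagnetic Ising model

#### 1. Known near-critical estimates

Bounded values of $L$ can be absorbed in the constants, so we take $L$ large. Put $\xi=|\beta-\beta_c|^{-1}$, which is bounded below on $I$. Let $\Lambda_r=[-r,r]^2\cap\mathbb Z^2$, with boundary $\partial\Lambda_r=\Lambda_r\setminus\Lambda_{r-1}$.

Let $\phi^1_r$ and $\phi^0_r$ be the wired and free random-cluster measures on $\Lambda_r$, with cluster weight 2 and bond parameter $1-e^{-2\beta}$. We use their FKG, domain Markov, and boundary-monotonicity properties [18]. For a bond $e$ at the origin, define

$$
m_r=\phi_r^1(0\leftrightarrow\partial\Lambda_r),\qquad \Delta_r=\phi_r^1(e\text{ open})-\phi_r^0(e\text{ open}).
$$

Here $m_r$ equals $\langle\sigma_0\rangle$ with plus spins on $\partial\Lambda_r$, and $m_0=1$. Both $m_r$ and $\Delta_r$ decrease with $r$.

The characteristic length of Ref. [19] is comparable to $\xi$, by Theorem 1.3 there and the exact correlation length [20]. The following facts hold uniformly in $\beta\in I$.

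- **(F1)** $m_r\le C\min(r+1,\xi)^{-1/8}$. For $\beta>\beta_c$, also $m_r\ge c\,\xi^{-1/8}$. The upper bound is the critical one-arm estimate [21] together with its stability [19, Theorem 1.4]. The lower bound follows from the exact spontaneous magnetization [20].
- **(F2)** $\Delta_r\le C/\min(r,\xi)$. At $\beta_c$ this follows from the energy-density asymptotics [22] in a disc inscribed in $\Lambda_r$. It extends to other $\beta$ by [19, Theorem 1.6(iii)].
- **(F3)** For $1\le r\le c\xi$, the wired measure on the annulus between $\partial\Lambda_r$ and $\partial\Lambda_{2r}$ has no open crossing with probability at least $c$. This follows from the near-critical crossing estimates [19, Sec. 2].
- **(F4)** For $\beta<\beta_c$, $\phi^1_{2r}(\Lambda_r\leftrightarrow\partial\Lambda_{2r})\le Ce^{-cr/\xi}$. Dually, for $\beta>\beta_c$, an open circuit surrounds $\Lambda_r$ with $\phi^0_{2r}$-probability at least $1-Ce^{-cr/\xi}$. This follows from [19, Proposition 2.12] and a union bound over boxes of the characteristic size.

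Reference [19] states the estimates behind (F1) and (F4) in infinite volume. Passing to wired boundary conditions costs only a constant factor. Indeed, for $r\le c\xi$ or $\beta\le\beta_c$, the crossing estimates give a dual circuit in $\Lambda_{2r}\setminus\Lambda_{3r/2}$ with conditional probability at least $c$. Inside that circuit the measure is dominated by the infinite-volume one.

We record two consequences:

$$
\Delta_r\le Cr^{-1}e^{-cr/\xi},\qquad m_r\le C(r+1)^{-1/8}e^{-cr/\xi}\quad\text{(the latter for }\beta<\beta_c).\tag{S1}
$$

To see these, let $\beta<\beta_c$ and $D=\{\Lambda_r\leftrightarrow\partial\Lambda_{2r}\}$. Conditioning on the bonds outside $\Lambda_r$ gives $m_{2r}\le\phi^1_{2r}(D)\,m_r$ and $\phi^1_{2r}(e\text{ open}\mid D)\le\phi^1_r(e\text{ open})$. Conditioning on the cluster of the boundary gives $\phi^1_{2r}(e\text{ open}\mid D^c)\le\phi^0_{2r}(e\text{ open})$. Hence $\Delta_{2r}\le\phi^1_{2r}(D)\Delta_r$.

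For $\beta>\beta_c$, let $O$ be the circuit event of (F4). Then $\phi^0_{2r}(e\text{ open}\mid O)\ge\phi^1_{2r}(e\text{ open})$ and $\phi^0_{2r}(e\text{ open}\mid O^c)\ge\phi^0_r(e\text{ open})$, so $\Delta_{2r}\le\phi^0_{2r}(O^c)\Delta_r$. Now apply (F1), (F2), and (F4), absorbing powers of $r/\xi$ into the exponential. This proves (S1).

On the torus, let $i,j$ be sites at sup-distance $s$. Freezing all spins outside two disjoint boxes around them to plus gives $\langle\sigma_i\sigma_j\rangle\le m_{\lfloor s/3\rfloor}^2$, by Griffiths' inequality. Summing, we obtain

$$
\langle M_A^2\rangle\le Cr^4\min(r,\xi)^{-1/4}\quad\text{if }A\text{ has diameter at most }2r,\tag{S2}
$$

$$
\langle M^2\rangle\le CN\xi^{7/4}\quad\text{if }\beta<\beta_c.\tag{S3}
$$

#### 2. The influence of distant spins on one bond

Let $g=\sigma_0\sigma_{(1,0)}$. For $r\ge1$ with $2r+1\le L$, let $X_r$ be the conditional expectation of $g$ under $\mu_\beta$, given the spins outside $\Lambda_{r-1}$. It depends only on the spins on $\partial\Lambda_r$.

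**Lemma S3.** $\mathrm{Var}X_r\le Cr^{-2}e^{-cr/\xi}$.

*Proof.* Let $X_r^+$ be the value of $X_r$ at the all-plus boundary, and put $Y_r=X_r^+-X_r$. Ginibre's inequality [23] gives $Y_r\ge0$. By Griffiths' inequality, $\langle X_r\rangle=\langle g\rangle$ is at least the expectation of $g$ in the free box $\Lambda_r$. A bond is open with probability $(1-e^{-2\beta})(1+\langle g\rangle)/2$, so

$$
\langle Y_r\rangle\le C\Delta_r.\tag{S4}
$$

We now upgrade this to a bound for every boundary condition. Let $r\le c\xi$ and $4r+1\le L$. Let $P^\eta(\zeta)$ be the probability of spins $\zeta$ on $\partial\Lambda_r$ given spins $\eta$ on $\partial\Lambda_{2r}$. It is proportional to a partition function $Z(\eta,\zeta)$, which is log-supermodular because it is a marginal of a ferromagnetic weight [24]. In particular,

$$
Z(\eta,\zeta)Z(-,+)\le Z(\eta,+)Z(-,\zeta),\qquad Z(\eta,-)Z(-,\zeta)\le Z(\eta,\zeta)Z(-,-).
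$$

Together with monotonicity in $\eta$, these give

$$
\frac{P^+(-)}{P^-(-)}\le\frac{P^\eta(-)}{P^-(-)}\le\frac{P^\eta(\zeta)}{P^-(\zeta)}\le\frac{P^\eta(+)}{P^-(+)}\le\frac{P^+(+)}{P^-(+)}.
$$

By spin-flip symmetry, the two ends equal $1/K$ and $K$, where $K=Z(+,+)/Z(+,-)$. The spins inside $\partial\Lambda_r$ contribute the same factor to both terms of this ratio. In the random-cluster expansion of the remaining annulus, $1/K$ is exactly the probability in (F3). Hence $K\le C$.

Thus $P^\eta\le K^2P^{\eta'}$ for all $\eta,\eta'$. The law of $\zeta$ on the torus is a mixture of the $P^{\eta'}$. For every $\eta$, (S4) and (F2) therefore give

$$
0\le X_r^+-X_{2r}(\eta)=\sum_\zeta P^\eta(\zeta)Y_r(\zeta)\le K^2\langle Y_r\rangle\le C/r.
$$

So the oscillation $\max X_{2r}-\min X_{2r}$ is at most $C/r$. The oscillation of $X_s$ is at most 2, and it decreases with $s$ because $X_{s+1}$ is an average of $X_s$. It follows that $\max Y_s\le C/\min(s,\xi)$ for every admissible $s$.

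Finally, $\mathrm{Var}X_s\le\langle Y_s^2\rangle\le(\max Y_s)\langle Y_s\rangle$. Equations (S4) and (S1) finish the proof. ∎

The same lemma bounds the specific heat. Two bonds at distance $s\ge3$ are conditionally independent given the spins outside the interiors of boxes of radius $\lfloor s/3\rfloor$ around them. Their covariance is the covariance of their conditional means, which is at most $Cs^{-2}e^{-cs/\xi}$. Therefore

$$
\mathrm{Var}S\le CN\ln(2+\xi).\tag{S5}
$$

#### 3. Proof of Theorem 2

We have $d\langle f\rangle/d\beta=\sum_{\langle ij\rangle}\mathrm{Cov}(f,\sigma_i\sigma_j)$. By the symmetry of the torus, it suffices to bound $\mathrm{Cov}(f,g)$ for all Lipschitz $f$.

Let $n$ be the largest integer with $2^{n+1}+1\le L$. Define nested sets $A_{-1}=\emptyset$, $A_k=\Lambda_{2^k-1}$ for $0\le k\le n$, and $A_{n+1}$ equal to the whole torus. Let $f_k$ and $g_k$ be the conditional expectations of $f$ and $g$ given the spins outside $A_k$. Martingale increments at different scales are orthogonal, so

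$$
\mathrm{Cov}(f,g)=\sum_{k=0}^{n+1}\big\langle(f_{k-1}-f_k)(g_{k-1}-g_k)\big\rangle .
$$

Apply Lemma S2 conditionally on the spins outside $A_k$, and then use (S2):

$$
\langle(f_{k-1}-f_k)^2\rangle\le\langle(f-f_k)^2\rangle\le\tfrac14\langle M_{A_k}^2\rangle\le C\,2^{4k}\min(2^k,\xi)^{-1/4}.
$$

Lemma S3, or the bound $|g|=1$ when $k=0$, gives

$$
\langle(g_{k-1}-g_k)^2\rangle\le\mathrm{Var}\,g_{k-1}\le C\,2^{-2k}e^{-c2^k/\xi}.
$$

By the Cauchy–Schwarz inequality at each scale,

$$
|\mathrm{Cov}(f,g)|\le C\sum_{k=0}^{n+1}2^k\min(2^k,\xi)^{-1/8}e^{-c2^k/\xi}\le C\min(L,\xi)^{7/8}.
$$

Summing over the $2N$ bonds proves the first claim. Integrating $|\beta-\beta_c|^{-7/8}$ and applying Kantorovich duality proves the second. ∎

#### 4. Proof of Theorem 1

The lower bound follows from Theorem 2 and Lemma S1 with $\delta=c\epsilon^8$. For the upper bound, we need the magnetization to concentrate uniformly up to the critical window.

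**Lemma S4.** *For $\beta>\beta_c$, $\ \mu_\beta\big(|M|\le c_0N\xi^{-1/8}\big)\le C(\xi/L)^2$, where $c_0>0$ is a constant.*

*Proof.* We may assume that $L/\xi$ exceeds a large constant. Put $\ell=\lfloor L/100\rfloor$. We first show that, for all sites $i,j$ and all $0\le r\le\ell$,

$$
\langle\sigma_i\sigma_j\rangle\ge m_r^2\,(1-Ce^{-cr/\xi}).\tag{S6}
$$

By enlarging $C$, we may assume $r\ge\max(\xi,100)$. The left side is the probability of $i\leftrightarrow j$ in the random-cluster measure on the torus.

Let $E_i$ be the increasing event that $i$ is connected to an open circuit in $i+\Lambda_r$ that surrounds $i+\Lambda_{\lfloor r/2\rfloor}$. Conditioning on the outermost such circuit and using (F4) gives $\Pr(E_i)\ge m_r(1-Ce^{-cr/\xi})$.

Next set $s_a=2^a\lfloor r/4\rfloor$. Take the rectangles $i+[0,2s_a]\times[0,s_a]$ for even $a$ and $i+[0,s_a]\times[0,2s_a]$ for odd $a$, stopping at the first $s_a\ge L/40$. Lengthwise crossings of consecutive rectangles must intersect. Do the same at $j$, and join the two last rectangles by a bounded number of further rectangles of that size.

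Let $E$ be the event that all these rectangles are crossed lengthwise. If a rectangle of width $s$ is not crossed, it contains a dual path of diameter about $s$. Covering it by a bounded number of annuli and using (F4) bounds this probability by $Ce^{-cs/\xi}$. Hence $\Pr(E)\ge1-Ce^{-cr/\xi}$.

On $E$, one cluster meets both inner boxes and has diameter greater than $2r$. On $E\cap E_i\cap E_j$ it therefore meets both circuits, and $i\leftrightarrow j$. The FKG inequality gives (S6).

Put $v=\langle M^2\rangle/N^2$. Taking $r=\ell$ in (S6) and using (F1) gives $v\ge c\,\xi^{-1/4}$. For general $r\le\ell$, (S6) gives

$$
m_r^4-v^2\le Cm_r^4e^{-cr/\xi}.
$$

Now choose four independent uniform sites. Let $r_a$ be the smaller of $\ell$ and one third of the distance from the $a$-th site to the nearest other one, rounded down. Freezing the spins outside the interiors of the resulting boxes to plus bounds the four-point function by $\prod_am_{r_a}\le\frac14\sum_am_{r_a}^4$. Since $\Pr(r_1=r)\le C(r+1)/L^2$ for $r<\ell$, (F1) gives

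$$
\frac{\langle M^4\rangle}{N^4}-v^2\le\frac{C}{L^2}\sum_{r<\ell}(r+1)m_r^4e^{-cr/\xi}+Cm_\ell^4e^{-c\ell/\xi}\le C\xi^{-1/2}(\xi/L)^2.
$$

Chebyshev's inequality now yields $\mu_\beta(M^2\le vN^2/2)\le C(\xi/L)^2$. ∎

To finish the proof of Theorem 1, put $\delta=\epsilon^8+L^{-1}$ and $t=|\beta-\beta_c|$. An attack changes $|M|$ by at most $2\epsilon N\le2\delta^{1/8}N$. So $F_M$ cannot be fooled on a paramagnetic sample with $|M|\le\delta^{1/8}N$, or on a ferromagnetic sample with $|M|>5\delta^{1/8}N$.

Fix $K\ge1$ with $c_0K^{1/8}\ge5$. The temperatures with $t\le K\delta$ have prior probability at most $C\delta$. For the others, use (S3) with Markov's inequality on the paramagnetic side and Lemma S4 on the ferromagnetic side:

$$
R(F_M,\epsilon)\le C\delta+C\int_\delta^\infty\Big(\frac{t^{-7/4}}{L^2\delta^{1/4}}+\frac1{L^2t^2}\Big)dt\le C\delta+\frac{C}{L^2\delta}\le C\delta.\qquad∎
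$$

#### 5. Proof of Theorem 3

(a) Write the Gibbs weight as $e^{\beta_cS}e^{(\beta-\beta_c)S}$. The factor $e^{\beta_cS}$ cancels from the posterior odds of the ferromagnetic label, which are therefore strictly increasing in $S$. A Bayes classifier is thus a threshold on $S$, with ties resolved arbitrarily.

Flipping a uniformly random set of $\epsilon N$ spins reverses each bond with probability $2\epsilon(1-\epsilon)N/(N-1)\ge\epsilon$. Hence, when $S\ge0$, some such set lowers $S$ by at least $2\epsilon S$.

The likelihood ratio is monotone in $S$, so the samples at $\beta_c\pm u$ can be coupled with $S^+\ge S^-$. By (S5),

$$
\mathbb E(S^+-S^-)=\int_{\beta_c-u}^{\beta_c+u}\mathrm{Var}S\,d\beta\le CNu\ln(1/u)\le\epsilon N/10
$$

for all $u\le c\,\epsilon/\ln(1/\epsilon)$. Thus $S^+-S^-\ge0.8\,\epsilon N$ with probability at most $1/8$.

Griffiths' inequality gives $\mathbb ES^+\ge2N\tanh\beta_c>0.8N$. Since $S^+\le2N$, we have $S^+\ge0.4N$ with probability at least $1/4$. With probability at least $1/8$, the adversary can therefore push $S^+$ strictly below $S^-$. A threshold cannot then label both samples correctly, and Lemma S1 applies.

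(b) Let $T$ be the set of the $\epsilon N$ sites with the largest $|w_i|$, and put $w_T=\sum_{i\in T}|w_i|=\kappa\epsilon\|w\|_1$. Average the optimal coupling of Theorem 2 over translations. Each site then disagrees with probability at most $Cu^{1/8}$.

Put $a^\pm=\sum_{i\notin T}w_i\sigma_i^\pm$. For $u\le c(\kappa\epsilon)^8$, we have $\mathbb E|a^+-a^-|\le Cu^{1/8}\|w\|_1\le w_T$. So $|a^+-a^-|\le2w_T$ with probability at least $1/2$.

By resetting the spins in $T$, the adversary can make $|w\cdot\sigma|$ equal to $\big||a^+|-w_T\big|$ for the ferromagnetic sample and to $|a^-|+w_T$ for the paramagnetic one. On the event above, the first value is at most the second, so one sample is misclassified. Lemma S1 applies again. ∎

#### 6. Proof of Theorem 4

*Lower bound.* We pass around the critical point through a positive field. Consider the weight $e^{\beta S+BM}$ with $B>0$. Write $m(\beta,B)=\langle\sigma_0\rangle$, $G_{ij}=\mathrm{Cov}(\sigma_i,\sigma_j)\ge0$, and $\chi=\sum_jG_{0j}$. The GHS inequality [26] gives

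$$
\chi\le m/B,\qquad\partial_\beta m\le2d\,m\chi.
$$

Fix a small $\delta$, and set $B=\delta^{3/2}$ and $\bar m=m(\beta_c+\delta,B)$. We use the extrapolation argument of Ref. [25]. The function $z(s)=m(\beta_c+\delta-s,\,B+2d\bar ms)-\bar m$ obeys $z(0)=0$ and $z'\ge-2d\chi z$. Hence $z\ge0$, and $\bar m\le m(\beta_c,B+2d\delta\bar m)$.

For $d\ge5$, the infinite-volume magnetization satisfies $m(\beta_c,B')\le CB'^{1/3}$ [25], and the torus magnetization converges to it for $B'>0$. So $\bar m^3\le C(\delta^{3/2}+\delta\bar m)$ for large $L$. At field $B$ and all $|\beta-\beta_c|\le\delta$, it follows that

$$
m\le\bar m\le C\delta^{1/2},\qquad\chi\le C/\delta.
$$

We next bound $\mathrm{Var}S$, in the spirit of Ref. [27]. Take an independent copy $\sigma'$, and put $a=(\sigma+\sigma')/\sqrt2$ and $b=(\sigma-\sigma')/\sqrt2$. Then

$$
\mathrm{Cov}(\sigma_i\sigma_j,\sigma_k\sigma_l)=\tfrac12\langle(a_ib_j+b_ia_j)(a_kb_l+b_ka_l)\rangle .
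$$

Lebowitz's inequality [26] gives $\langle a_ia_kb_jb_l\rangle\le\langle a_ia_k\rangle\langle b_jb_l\rangle=(G_{ik}+2m^2)G_{jl}$. Summing over bonds and using Cauchy–Schwarz,

$$
N^{-1}\mathrm{Var}S\le C\Big(\sum_jG_{0j}^2+m^2\chi\Big).
$$

The infrared bound [28] states that $\hat G(\boldsymbol k)\le C/|\boldsymbol k|^2$ for $\boldsymbol k\ne0$, in any field. Also $\hat G\le\chi$. By Parseval's identity, $\sum_jG_{0j}^2\le C$ for $d\ge5$ and large $L$. Hence $\mathrm{Var}S\le CN$.

Lemma S2 now gives $|\mathrm{Cov}(f,S)|\le\frac12(N\chi\,\mathrm{Var}S)^{1/2}\le CN\delta^{-1/2}$ for Lipschitz $f$. Moving from $\beta_c-u$ to $\beta_c+u$ at field $B$, with $u\le\delta$, therefore costs at most $CN\delta^{1/2}$ in $W$. Switching the field on or off costs at most $Nm/2$, by the monotone coupling. In total, $W(\mu_{\beta_c-u},\mu_{\beta_c+u})\le CN\delta^{1/2}$, and Lemma S1 applies with $\delta=c\epsilon^2$.

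For $d=4$, the bound of Ref. [25] acquires a logarithmic factor, and $\sum_jG_{0j}^2\le C\ln(1/\delta)$. The same steps give $W\le N\delta^{1/2-o(1)}$.

*Upper bound.* This part holds for all $d\ge3$. Let $Q_r$ be the average of $|M_A|/|A|$ over all translates $A$ of a cube of side $r$. An attack changes $Q_r$ by at most $2\epsilon$.

For $\beta\ne\beta_c$, every translation-invariant Gibbs state is a mixture of the plus and minus states [29]. This includes every limit of the torus measures. By the ergodic theorem, $Q_r$ converges in mean to the spontaneous magnetization $m^*(\beta)$ as $L\to\infty$ and then $r\to\infty$.

Threshold $Q_r$ at $3\epsilon$. In this limit, the adversarial error is at most the prior probability that $\beta>\beta_c$ and $m^*(\beta)\le6\epsilon$. This is at most $C\epsilon^2$, because $m^*\ge c(\beta-\beta_c)^{1/2}$ [30]. ∎

### B. Topological phases of matter

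We prove Theorem 5. Put $q_0=h+\sum_a\cos k_a$, $\boldsymbol s=(\sin k_x,\sin k_y,\sin k_z)$, and $q=(\boldsymbol s,q_0)$. The matrix $\hat H=H_{\boldsymbol k}/|q|$ has eigenvalues $0,\pm1$. The band projectors are $P_0=1-\hat H^2$ and $P_\pm=(\hat H^2\pm\hat H)/2$.

(a) For $0<\delta\le1/2$, define the increasing function $\psi(\delta)$ to be $\delta$ for $p<3$, $\delta\ln^{1/3}(1/\delta)$ for $p=3$, and $\delta^{3/p}$ for $3<p<\infty$.

*Inputs near a transition are close.* Each projector is a Lipschitz function of $q/|q|$, and $|\partial_h(q/|q|)|\le1/|\boldsymbol s|$. Hence

$$
\|\rho_{3+u}(\boldsymbol k)-\rho_{3-u}(\boldsymbol k)\|\le C\min(1,u/|\boldsymbol s|).
$$

The zeros of $\boldsymbol s$ are nondegenerate, so the $L^p$ distance is at most $C\psi(u)$. If $C\psi(\delta)\le\epsilon$, then for every $u\le\delta$ the adversary can turn one of these inputs into the other. This gives $R^*\ge\delta/10$.

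*Inputs away from the transitions are separated.* Let $h,h'$ have different labels and lie at distance at least $\delta$ from $\{\pm1,\pm3\}$. Choose a critical value $h_c$ between them, and name them so that $u=|h-h_c|\le u'=|h'-h_c|$. Then $\delta\le u\le5$.

The middle-band state is $(s_z+iq_0,\,0,\,-s_x-is_y)/|q|$. Computing the overlap of two such states gives

$$
\|P_0(h)-P_0(h')\|=\frac{(u+u')\,|s_x+is_y|}{|q(h)|\,|q(h')|}.
$$

Let $\boldsymbol k^*\in\{0,\pi\}^3$ be a momentum where the gap closes at $h_c$, and put $r=|\boldsymbol k-\boldsymbol k^*|$. Restrict to $u/10\le r\le1$ and to the cone $|k_x-k_x^*|\ge r/2$. There,

$$
|s_x|\ge r/3,\qquad|q(h)|\le2r+u\le12r,\qquad\frac{u+u'}{|q(h')|}\ge\frac{u'}{2r+u'}\ge\frac{u}{12r}.
$$

The distance between the projectors is thus at least $cu/r$. Integrating, the $L^p$ distance is at least $c\psi(u/10)\ge c\psi(\delta/10)$. For $p=\infty$ it is at least $c$, for every $\delta>0$.

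These bounds carry over to the other bands, because $P_0=1-P_\pm-\Gamma P_\pm\Gamma$ with $\Gamma=\mathrm{diag}(1,-1,1)$.

Choose $\delta$ so that the separation exceeds $2\epsilon$. Let the classifier return the label of any $h$ that is at least $\delta$ from the critical values and whose input lies within $\epsilon$ of the one observed. It can fail only for $h$ within $\delta$ of a critical value, so $R^*\le C\delta$. Inverting $\psi$ proves (a), and for $p=\infty$ we let $\delta\to0$.

(b) At $\boldsymbol k\in\{0,\pi\}^3$ we have $H_{\boldsymbol k}=-q_0\lambda_7$, so the lower band has $b_7=\frac{\sqrt3}2\,\mathrm{sgn}\,q_0$. At these momenta $q_0$ takes the values $h\pm1$ and $h\pm3$. The signs of $b_7$ therefore determine the label, and no perturbation smaller than $\sqrt3/2$ changes them.

Conversely, $|b_a|\le\sqrt3/2$ for $a\le7$ at every momentum. Also $b_8=(1-3\rho_{33})/2\in[-\frac14,\frac12]$, since $\rho_{33}\le1/2$ in the lower band. With budget $\sqrt3/2$, the adversary can replace every density matrix by the maximally mixed state. ∎

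## III. Adversarial training

We prove Corollary 6. For a fixed $F$, the empirical adversarial error $\hat R(F)$ is an average of $n$ independent Bernoulli variables with mean $R(F)=R(F,\epsilon)$. Put $\gamma=C\ln(2|\mathcal H|/\alpha)/n$. By the multiplicative Chernoff bounds and a union bound, with probability at least $1-\alpha$ every $F\in\mathcal H$ satisfies

$$
R(F)\le2\hat R(F)+\gamma,\qquad\hat R(F)\le2R(F)+\gamma .
$$

Hence $R(\hat F)\le2\hat R(F_M)+\gamma\le4R(F_M)+3\gamma$, and Theorem 1 gives the first claim.

For ordinary training, the clean empirical errors of the finitely many members of $\mathcal H$ converge almost surely to their means. For all large $n$, every minimizer is therefore a Bayes classifier, and Theorem 3(a) applies. ∎
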